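\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,booktabs}
\usepackage[small]{caption}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\opt}{\textnormal{\textsc{Opt-Policy}}}
\newcommand{\optic}{\textnormal{\textsc{Opt-Policy-IC}}}
\newcommand{\optx}{\textnormal{\textsc{Opt-XPolicy}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Approximability of Leader Policies\\ against Imitative Follower Deception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A follower in a Stackelberg game can profit from imitating another type. The leader can counter this by committing to a policy, which prescribes an outcome for each reported type. Gan et al.\ (2019) showed that with $k$ types the optimal policy can be approximated within $1/k$, and that $1/k^{1-\epsilon}$ is NP-hard when the follower has three actions. We close this gap, and find that the answer depends on whether incentive compatibility (IC) is required.
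Without IC the threshold is $\Theta(\log k/k)$. Every constant multiple of $\log k/k$ is achievable in polynomial time, and under the randomized Exponential Time Hypothesis no asymptotically better ratio is, even with two follower actions. The same holds for mixed policies.
With IC the threshold is exactly $1/k$: it is NP-hard to distinguish optimal value $1$ from $1/k$ with three follower actions, and NP-hard to achieve $(1+\epsilon)/k$ with two. Along the way we show that satisfiability of max-closed semilinear constraints, whose complexity Bodirsky and Mamino left open, is NP-hard.
\end{abstract}

\section{Introduction}

In a Stackelberg game a leader commits to a mixed strategy and a follower responds. When the follower's payoffs are uncertain, the leader may optimize against a prior \citep{CS06} or learn from his responses \citep{LCM09}. Learning invites manipulation, since the follower can respond as a different type would. \citet{Gan19} called this \emph{imitative follower deception}. They proposed that the leader commit to a \emph{policy}, a menu with one outcome for each type that the follower may claim to have.

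Their main results concern the complexity of finding a good policy for $k$ types. They study three hard variants: pure policies (\opt), pure incentive compatible policies (\optic), and mixed policies (\optx). In each, optimizing for a single type gives a $1/k$-approximation. In each, a reduction from independent set rules out $1/k^{1-\epsilon}$ with three follower actions, unless P = NP. These bounds do not tell the variants apart, and they leave a basic question open: \emph{can an efficient algorithm do better than attending to one type, and by how much?}

\subsection{Our Contribution}

We determine the threshold for all three problems; see Table~\ref{tab}. Section~\ref{sec:example} uses a small game to explain why IC changes the answer, and Section~\ref{sec:model} recalls the model.

\begin{table}[h]
\centering\small
\begin{tabular}{lllcl}
\toprule
Problem & Achievable & Not achievable & Follower actions & Assumption\\
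\midrule
\opt, & $C\log k/k$ & $\omega(\log k)/k$ & 2 & randomized ETH\\
\optx & for every constant $C$ & $\log^{c}k/k$, for some $c$ & 2 & ETH\\
 & & $1/k^{1-\epsilon}$ & 2 & P $\ne$ NP\\
\midrule
\optic & $1/k$ & any ratio above $1/k$ & 3 & P $\ne$ NP\\
 & \citep{Gan19} & $1/(k-k^{\epsilon})$ & 2 & P $\ne$ NP\\
\bottomrule
\end{tabular}
\caption{Polynomial-time approximation ratios for $k$ types. All lower bounds hold with a uniform prior.}\label{tab}
\end{table}

Section~\ref{sec:main} contains the main results. Without IC, we first extend the hardness theorem of Gan et al.\ to two follower actions (Theorem~\ref{thm:np}), which is the smallest nontrivial number. We then strengthen the ratio to $\omega(\log k)/k$ under the randomized Exponential Time Hypothesis (Theorem~\ref{thm:eth}). With IC, we show that the ratio $1/k$ cannot be improved at all (Theorem~\ref{thm:ic3}), and that even with two actions its leading constant cannot be improved (Theorem~\ref{thm:ic2}). Finally, we give an $\Omega(g/k)$-approximation without IC that runs in time $2^{O(g)}$ times a polynomial (Theorem~\ref{thm:alg}). For $g=\Theta(\log k)$ it matches Theorem~\ref{thm:eth}.

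Section~\ref{sec:mixed} carries the results without IC over to mixed policies. Section~\ref{sec:conclusion} states what remains open.

\subsection{Related Work and Techniques}

The closest work is that of \citet{Gan19}. \citet{GHWX22} prove hardness of $1/k^{1-\epsilon}$ for menus in a related principal--agent formulation of Bayesian Stackelberg games, and \citet{CMG22} rule out constant ratios for menus of deterministic contracts. Other work on imitation treats security games \citep{Gan19b,NX19} or the follower's side of the problem \citep{Bir21}.

The reductions of Gan et al.\ also transfer sharper bounds for independent set. To our knowledge the best consequence is hardness of $2^{(\log k)^{3/4+\epsilon}}/k$, unless NP has randomized quasi-polynomial algorithms \citep{KP06}. That route cannot reach our bounds, because independent set admits the ratio $\Omega(\log^3k/(k(\log\log k)^2))$ \citep{Fei04}. Our tight reductions start from exact problems and do not use the PCP theorem.

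We borrow several ideas. Creating a gap from codes and hashing, or from Ramsey-type bipartite graphs, goes back to \citet{Mar13} and \citet{Lin18}. Identifying a sparse distribution by its moments is the neighborliness of the moment curve \citep{Gal63}. Lemma~\ref{lem:choice} combines repeated folding, as in \citet{BN01}, with a way of avoiding negation that resembles the slice functions of \citet{Ber82}. Our algorithm uses the partitioning method of \citet{Hal00} and color-coding \citep{AYZ95,NSS95}. Its Lemma~\ref{lem:list} is an algorithmic relative of results on stable committees and Condorcet winning sets \citep{JMW20,CLRVW25}, and is proved by the weighted majority method \citep{LW94}.

\section{A Motivating Example}\label{sec:example}

There are three equally likely types $1,2,3$ and three leader actions $1,2,3$. The follower accepts or rejects, and the leader earns $1$ if he accepts and $0$ otherwise. Against action $r$, type $r$ gets $0$ whatever he does. Against any other action he gets $2$ for rejecting and $0$ for accepting, with one exception: type $1$ gets $1$ for accepting action $3$. So a follower who claims type $r$ can be induced to accept only the pure action $r$.

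Suppose that two types accept under an IC policy. Both have utility $0$. Any outcome with a rejection would give the two of them a total of at least $2$, so the third type must accept as well. But then type $1$ prefers to imitate type $3$. Hence the leader gets at most $1/3$. Without IC, she prescribes ``action $r$, accept'' for each report $r$. Type $1$ imitates type $3$, everybody accepts, and she gets $1$.

\paragraph{Remarks}
(i) Under IC, types $1$ and $2$ are compatible, yet serving both requires a solution for the whole population. Section~\ref{sec:ic} makes finding that solution NP-hard.
(ii) Without IC, the leader need not prevent a deviation to an outcome that she likes at least as much. The constraints that matter therefore point in one direction, and Section~\ref{sec:alg} processes them in order.

\section{The Model}\label{sec:model}

\subsection{Policies and Incentive Compatibility}

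We use the model of \citet{Gan19}. The leader has $m$ actions and the follower has $n$. The follower's type $\theta\in\Theta$ is drawn from a prior $\pi$, and $k=|\Theta|$. His payoff matrix is $u_\theta$. The leader's matrix $u^L$ has entries in $[0,1]$ and does not depend on $\theta$. The data are rational, of total bit length $N$. We write $\Delta(I)$ for the set of distributions on $I$, and logarithms are to base $2$.

An \emph{outcome} $\langle x,j\rangle$ consists of a mixed strategy $x$ of the leader and a follower action $j$. It is \emph{valid} for $\beta\in\Theta$ if $j$ maximizes $u_\beta(x,\cdot)$. A (pure) \emph{policy} $\sigma$ assigns a valid outcome $o^\beta$ to every report $\beta\in\Theta$. Type $\theta$ makes a report $\hat\theta$ that maximizes $u_\theta(o^{\hat\theta})$, breaking ties in the leader's favor, and the outcome $o^{\hat\theta}$ is played. The problem \opt\ is to maximize
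\[
U(\sigma)=\sum\nolimits_\theta \pi_\theta\, u^L(o^{\hat\theta}).
\]
A policy is \emph{IC} if $u_\theta(o^\theta)\ge u_\theta(o^\beta)$ for all $\theta,\beta$. In \optic\ the policy must be IC and reports are truthful. A $\rho$-approximation returns a policy of value at least $\rho$ times the optimum $\OPT$.

In \optx\ each report $\beta$ receives a distribution over valid outcomes. Utilities depend only on the resulting distribution $y$ over action profiles, and $y$ is attainable exactly when
\begin{equation}\label{eq:valid}
\sum\nolimits_i y(i,j)\,\bigl(u_\beta(i,j)-u_\beta(i,j')\bigr)\ge0\qquad\text{for all } j,j'.
\end{equation}
Valid outcomes are the solutions of \eqref{eq:valid} that use a single follower action.

\subsection{Complexity Basics}

The Exponential Time Hypothesis (ETH) says that, for some $s>0$, 3-SAT on $\nu$ variables cannot be decided in time $O(2^{s\nu})$ \citep{IPZ01}. Randomized ETH says the same about bounded-error randomized algorithms. We use two standard facts.

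\begin{itemize}
\item[(F1)] Under ETH, for every $d$ there is a $B$ such that detecting a $B$-clique in a $q$-vertex graph cannot be done in time $O(q^d)$ \citep{CHKX06}. The reduction is deterministic, so randomized ETH excludes randomized algorithms as well.
\item[(F2)] Given a system of rational linear inequalities, one can compute in polynomial time a rational $\delta\in(0,1)$ with the following property. If a subsystem is feasible when each inequality is relaxed by $\delta$, then it is feasible. This follows from the size bounds for vertices of polyhedra \citep{Sch86}.
\end{itemize}

\section{Computing the Optimal Policy}\label{sec:main}

\subsection{Hardness of Approximation without IC}\label{sec:hard}

Both reductions in this subsection pass through one intermediate problem. A \emph{test system} has a set $V$ of \emph{items} and a set $\mathcal T$ of \emph{tests}. Each test $\beta$ is a rational matrix $A^\beta$ with row set $V$ and its own nonempty column set $I_\beta$. A set $S\subseteq V$ is \emph{$r$-passing} if for every test $\beta$ there is an $x\in\Delta(I_\beta)$ such that $(A^\beta x)_\theta\le0$ for all but at most $r$ items $\theta\in S$. Let $\alpha_r$ be the largest size of an $r$-passing set.

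\begin{lemma}\label{lem:game}
From a test system one can construct in polynomial time a game with two follower actions and $k=|V|+|\mathcal T|+1$ equally likely types, such that:
\begin{itemize}
\item[(a)] some pure policy has $kU\ge\alpha_0$;
\item[(b)] every policy, pure or mixed, has $kU\le 2+\max_{r\ge1}2\alpha_r/r$;
\item[(c)] if all the matrices are nonnegative, every policy, pure or mixed, has $kU\le\alpha_0+4$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=2k$. Multiplying the matrices by a positive number does not change any $\alpha_r$. So by (F2) we may assume:
\begin{itemize}
\item[($*$)] if some $x\in\Delta(I_\beta)$ has $(A^\beta x)_\theta\le K+1$ for all $\theta$ in a set, then some $x'\in\Delta(I_\beta)$ has $(A^\beta x')_\theta\le0$ for all $\theta$ in that set.
\end{itemize}
Let $a\ge1$ bound the absolute values of the entries, and let $H=K(a+1)+1$. The types are the items, the tests and one more type $\theta_*$. The leader's actions are $i_0$, one action $i_\theta$ for each item, and all the columns. The follower's actions are $0$ and $1$. Figure~\ref{fig:game} gives the payoffs.

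\begin{figure}[h]
\centering\small
\begin{tabular}{l|c|c|c|c}
 & leader & type $\theta_*$ & item $\theta$ & test $\beta$\\\hline
$i_0$ & $(0,1)$ & $(0,1)$ & $(H,0)$ & $(0,-K)$\\
$i_{\theta'}$ & $(0,0)$ & $(0,1)$ & $(0,0)$ if $\theta'=\theta$, else $(0,1)$ & $(-1,0)$\\
$i\in I_{\beta'}$ & $(0,0)$ & $(0,1)$ & $(A^{\beta'}_{\theta i},1)$ & $(0,0)$ if $\beta'=\beta$, else $(-1,0)$
\end{tabular}
\caption{Payoffs in Lemma~\ref{lem:game}. Each pair lists the payoffs for follower actions $0$ and $1$.}\label{fig:game}
\end{figure}

For (a), let $S$ be $0$-passing with witnesses $x^\beta$. Prescribe $\langle i_0,1\rangle$ for $\theta_*$, $\langle i_\theta,0\rangle$ for each item and $\langle x^\beta,0\rangle$ for each test. These outcomes are valid. An item in $S$ gets $0$ from reporting $\theta_*$ and at most $0$ from any other report, so he reports $\theta_*$.

For (b) and (c), take any mixed policy, given by distributions $y^\gamma$ for $\gamma\in\Theta$. Report $\gamma$ gives the leader $y^\gamma(i_0,1)$. By \eqref{eq:valid} with $j=1$, this is at most $1/K$ unless $\gamma=\theta_*$. Let $\eta=y^{\theta_*}(i_0,1)$. If $\eta<2/K$ then $kU\le1$, so assume $\eta\ge2/K$.

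The distribution $y^{\theta_*}$ uses only action $1$. A test therefore gets $-K\eta\le-2$ from reporting $\theta_*$, whereas a truthful report gives him at least $-1$. If $S$ is the set of items who report $\theta_*$, it follows that
\begin{equation}\label{eq:value}
kU\le\eta|S|+2 .
\end{equation}
Every item in $S$ has utility at most $1-\eta$.

Fix a test $\beta$ and let $y=y^\beta$. Split the mass of $y$ on action $0$ into mass $s$ on the rows $I_\beta$, mass $p$ on $i_0$, and mass $f$ on the other rows. Let $x\in\Delta(I_\beta)$ be the normalized first part, or any distribution if $s=0$. Let $\mu_\theta=y(i_\theta,1)$. By \eqref{eq:valid} with $j=0$ we have $f\le Kp$, so $(H-1)p\ge(a+1)f$. Hence every item $\theta$ has
\begin{align*}
u_\theta(y)&\ge(1-s-p-f-1/K-\mu_\theta)+s(A^\beta x)_\theta+Hp-af\\
&\ge 1-1/K-\mu_\theta+s\bigl((A^\beta x)_\theta-1\bigr).
\end{align*}
No item in $S$ prefers $y$ to $y^{\theta_*}$, so
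\begin{equation}\label{eq:key}
s\bigl((A^\beta x)_\theta-1\bigr)\le\mu_\theta-\eta+1/K\qquad\text{for all }\theta\in S.
\end{equation}

At most $r=\lfloor2/\eta\rfloor$ items have $\mu_\theta\ge\eta/2$. For the other items of $S$ the right side of \eqref{eq:key} is negative, so $(A^\beta x)_\theta<1$. This holds for every test, so $S$ is $r$-passing by ($*$). Thus $\eta|S|\le2\alpha_r/r$, and \eqref{eq:value} gives (b).

For (c), we are done if $S$ is $0$-passing. Otherwise, by ($*$), there are a test $\beta$ and an item $\theta\in S$ with $(A^\beta x)_\theta>K+1$, and \eqref{eq:key} gives $s\le1/K$. As $A^\beta$ is nonnegative, \eqref{eq:key} now gives $\eta\le\mu_{\theta'}+2/K$ for all $\theta'\in S$. Summing, $\eta|S|\le2$.
\end{proof}

\begin{theorem}\label{thm:np}
For every $\epsilon>0$, \opt\ has no polynomial-time $1/k^{1-\epsilon}$-approximation unless P = NP, even with two follower actions and a uniform prior.
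\end{theorem}

\begin{proof}
Given a graph, let the items be its vertices. For each vertex $v$, create a test with two columns: the indicator of $\{v\}$ and the indicator of the neighborhood of $v$. A set is $0$-passing exactly when it is independent. Here $k=2|V|+1$, and $\alpha_0\le k\cdot\OPT\le5\alpha_0$ by Lemma~\ref{lem:game}(a) and (c). An approximation as stated would estimate the independence number within a factor $5k^{1-\epsilon}$, which is NP-hard \citep{Zuc07}.
\end{proof}

For the tight bound we need a constant fraction of the items to pass in a yes-instance, and only logarithmically many in a no-instance. Each item will carry a constant number of bits about a hidden clique. Logarithmically many items narrow the edges of the clique down to short lists, and one of the tests checks whether those lists contain a clique.

\begin{theorem}\label{thm:eth}
The following hold even with two follower actions and a uniform prior.
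\begin{itemize}
\item[(i)] Under randomized ETH, \opt\ has no polynomial-time $\rho(k)$-approximation for any $\rho$ with $k\rho(k)/\log k\to\infty$.
\item[(ii)] There is a constant $c$ such that, under ETH, \opt\ has no polynomial-time $(\log^c k)/k$-approximation.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $B\ge2$ and consider $B$-clique in a graph on $[q]$, with $q$ large. Constants in $O_B(\cdot)$ may depend on $B$. An \emph{arc} is an ordered pair of adjacent vertices. A \emph{slot} is a pair $P=(i,j)$ with $1\le i<j\le B$, and $b=\binom B2$ is the number of slots.

Let $Q=q^2$. We use a $Q\times Q$ matrix $C$ of zeros and ones with no constant $\ell\times\ell$ submatrix. Its columns are indexed by ordered pairs of vertices. For (i), take $C$ uniformly at random and $\ell=\lceil3\log Q\rceil$. The failure probability is at most $2Q^{2\ell}2^{-\ell^2}=o(1)$. For (ii), use the theorem of \citet{Li23} that there are explicit two-source extractors for min-entropy logarithmic in the input length. The table of such an extractor gives $C$ in time $\poly(Q)$, with $\ell=\lceil\log^{c_0}Q\rceil$ for an absolute constant $c_0$.

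\paragraph{Items.}
An item is a pair $(t,s)$, where $t\in[Q]$ and $s$ assigns a bit $s_P$ to each slot. Thus $|V|=2^bQ$. The item \emph{rejects} a pair $(P,e)$ of a slot and an arc if $C(t,e)\ne s_P$. We also number the items $1,\dots,|V|$ and identify each with its number.

\paragraph{Tests.}
Choose a list of $6\lceil\log|V|\rceil$ sign vectors $\xi\in\{\pm1\}^V$ such that any two items have different signs in at least a quarter of them. This is a binary code of relative distance $1/4$, which the greedy Gilbert--Varshamov construction finds in time $\poly(|V|)$.

Take also the first $\lceil(2b\ell)^2\log q\rceil$ primes. For any set of at most $2b\ell$ vertices, reduction modulo one of these primes is injective on the set. Indeed, the product of the pairwise differences is less than $q^{(2b\ell)^2}$, so it cannot be divisible by all of them.

There is one test for each such prime $p$ and sign vector $\xi$. Its columns are the \emph{patterns} $\gamma\in\{0,\dots,p-1\}^B$ and the pairs $(P,e)$. Put $z(u,u')=p\,(u\bmod p)+(u'\bmod p)$, and $\gamma_P=(\gamma_i,\gamma_j)$ for $P=(i,j)$. Consider the $R=b(2\ell+1)$ linear forms
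\begin{equation}\label{eq:moments}
\sum\nolimits_\gamma x_\gamma\,z(\gamma_P)^d-\sum\nolimits_e x_{P,e}\,z(e)^d
\qquad(P\text{ a slot},\ 0\le d\le2\ell),
\end{equation}
where $0^0=1$. Call them $E_0(x),\dots,E_{R-1}(x)$, and let $F_x(\theta)=\sum_{h<R}E_h(x)\,\theta^h$. The matrix $A$ of the test is defined by
\[
(Ax)_\theta=\xi_\theta F_x(\theta)+\sum_{(P,e)\text{ rejected by }\theta}x_{P,e}.
\]
For fixed $B$, the number of tests, the number of patterns and the bit length of each entry are polylogarithmic in $q$. So Lemma~\ref{lem:game} yields a game with $Q\le k\le2^{b+1}Q$, in time $O_B(q^{d_0})$ for an absolute constant $d_0$.

\paragraph{If there is a clique, then $\alpha_0\ge Q$.}
Let $u_1,\dots,u_B$ be a clique, and let $e_P=(u_i,u_j)$ for $P=(i,j)$. Take the $Q$ items $(t,s)$ with $s_P=C(t,e_P)$ for all $P$. In each test, let $x$ be uniform on the pattern $(u_i\bmod p)_i$ and the $b$ columns $(P,e_P)$. All the forms \eqref{eq:moments} vanish, and none of these items rejects any $(P,e_P)$. So they form a $0$-passing set.

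\paragraph{If there is no clique, then $\alpha_r\le\max\{\ell r+2^b\ell,\ 4R+8r\}$.}
Suppose that $S$ is $r$-passing and larger than this bound. For each slot $P$, let $L_P$ be the set of arcs $e$ such that at most $r$ items of $S$ reject $(P,e)$. We claim that $|L_P|<\ell$. Otherwise pick $\ell$ arcs in $L_P$. At least $2^b\ell$ items of $S$ reject none of them in slot $P$, and $\ell$ of these items have the same second component. Their first components and the chosen arcs give a constant $\ell\times\ell$ submatrix of $C$, which is impossible.

Choose $p$ to be injective on the endpoints of all the arcs in the lists $L_P$. List $S$ in increasing order. By averaging, we can choose $\xi$ to change sign at least $(|S|-1)/4\ge R+2r$ times along this list. For the test $(p,\xi)$ there are a distribution $x$ and a set $S'\subseteq S$ with $|S\setminus S'|\le r$ such that $(Ax)_\theta\le0$ on $S'$.

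Deleting an item removes at most two sign changes. So $S'$ contains $\theta_0<\dots<\theta_R$ on which $\xi$ alternates, and $\xi_{\theta_h}F_x(\theta_h)\le0$ for each $h$. Since $F_x$ has degree less than $R$, its divided difference of order $R$ vanishes:
\[
\sum_{h=0}^R\frac{F_x(\theta_h)}{\prod_{h'\ne h}(\theta_h-\theta_{h'})}=0.
\]
The denominators alternate in sign, so no two terms have opposite signs. All terms are therefore zero, and $F_x$ is the zero polynomial. Hence all the forms \eqref{eq:moments} vanish. It follows in turn that $x_{P,e}=0$ whenever an item of $S'$ rejects $(P,e)$. In particular, $x_{P,e}>0$ implies $e\in L_P$.

By the forms with $d=0$, each slot carries the same mass as the patterns, so some pattern $\gamma^*$ has positive mass. Fix $P$ and let $\phi(w)=\prod_{e\in L_P}(w-z(e))^2$. This polynomial has degree at most $2\ell$, so
\[
\sum\nolimits_\gamma x_\gamma\,\phi(z(\gamma_P))=\sum\nolimits_e x_{P,e}\,\phi(z(e))=0.
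\]
As $\phi\ge0$, we get $z(\gamma^*_P)=z(e_P)$ for some $e_P\in L_P$. That is, for $P=(i,j)$ the endpoints of $e_P$ have residues $\gamma^*_i$ and $\gamma^*_j$. By the choice of $p$, only one endpoint $u_i$ of a listed arc has residue $\gamma^*_i$. Thus $e_P=(u_i,u_j)$ for every slot, and $u_1,\dots,u_B$ is a clique. This is a contradiction.

\paragraph{The gap.}
By Lemma~\ref{lem:game}, $\OPT\ge2^{-b-1}$ if there is a clique, and $\OPT=O_B(\ell)/k$ if there is none. For large $q$, a $\rho(k)$-approximation distinguishes these cases whenever $k\rho(k)/\ell\to\infty$. It then decides $B$-clique in time $O_B(q^d)$ with $d$ independent of $B$, contrary to (F1). This proves (i), and it proves (ii) with $c=c_0+1$.
\end{proof}

\subsection{Hardness of Approximation with IC}\label{sec:ic}

Here we need an NP-hard problem that has the shape of IC constraints. A \emph{choice system} has variables $z_1,\dots,z_p\in[0,1]$ and a rational affine function $f_{ijr}$ for all distinct $i,r\in[p]$ and $j\in\{0,1\}$. A \emph{solution} consists of values $z_i$ and options $j_i\in\{0,1\}$ such that
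\begin{equation}\label{eq:choice}
f_{ij_ir}(z_i)\le z_r\qquad\text{for all } i\ne r.
\end{equation}

\begin{lemma}\label{lem:choice}
It is NP-hard to decide whether a choice system has a solution.
\end{lemma}

\begin{proof}
Take a 3-CNF formula on $X_1,\dots,X_\nu$. We use real variables $t$, $a_i,b_i$ for $i\in[\nu]$, and $c_h,c'_h$ for each clause $h$, all confined to $[-3\cdot2^\nu,3\cdot2^\nu]$. The literal $X_i$ is represented by $a_i$, and $\neg X_i$ by $b_i$. Let $l_{h1},l_{h2},l_{h3}$ represent the literals of clause $h$. The constraints are
\begin{align*}
a_1&\le3t, & a_{i+1}&\le\max(a_i,b_i)-2^{\nu-i}, & c'_h&\le\max(l_{h1},l_{h2}),\\
b_1&\le t, & b_{i+1}&\le\min(a_i,b_i)+2^{\nu-i}, & c_h&\le\max(c'_h,l_{h3}),
\end{align*}
together with $t\le\min_h(c_h-1)/2$.

Given a solution, define $y_1=t$ and $y_{i+1}=|y_i|-2^{\nu-i}$. By induction,
\begin{equation}\label{eq:rails}
a_i\le2t+y_i\quad\text{and}\quad b_i\le2t-y_i,
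\end{equation}
because the maximum and minimum of the two right sides are $2t+|y_i|$ and $2t-|y_i|$. Each clause has a literal whose variable is at least $2t+1$. If this variable is $a_i$ then $y_i\ge1$, and if it is $b_i$ then $y_i\le-1$. So setting $X_i$ true exactly when $y_i>0$ satisfies the formula.

Conversely, let $s\in\{\pm1\}^\nu$ be a satisfying assignment. Define $y_\nu=s_\nu$ and $y_i=s_i(y_{i+1}+2^{\nu-i})$. By downward induction, $1\le s_iy_i\le2^{\nu-i+1}-1$, and so $y_{i+1}=|y_i|-2^{\nu-i}$. Set $t=y_1$, take equality in \eqref{eq:rails}, and give $c'_h$ and $c_h$ their largest allowed values. This is a solution within the stated range.

Finally, rescale the range to $[0,1]$. Every variable is the left side of exactly one constraint. The right side is a maximum of two, or a minimum of several, increasing affine functions $\psi(z_r)$ of distinct other variables. Rewrite $z_i\le\psi(z_r)$ as $\psi^{-1}(z_i)\le z_r$. A maximum then gives two options with one inequality each, and a minimum or a single bound gives two identical options. Set all remaining functions $f_{ijr}$ to zero.
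\end{proof}

\paragraph{Remark}
Every constraint in this proof is semilinear and is preserved by coordinatewise maximum. Satisfiability of \emph{max-closed semilinear constraints} is therefore NP-hard. \citet{BM18} left the complexity of this problem open, and placed its translation-invariant case in NP $\cap$ coNP. The constraint $a_1\le3t$ is not translation-invariant.

\medskip
In the next two proofs, $a\ge1$ bounds all the $|f_{ijr}|$ on $[0,1]$. Each leader action, or \emph{row}, is \emph{owned} by one type and is \emph{foreign} to the others.

\begin{theorem}\label{thm:ic3}
With three follower actions and a uniform prior, it is NP-hard to distinguish $\OPT=1$ from $\OPT\le1/k$ in \optic. Hence, unless P = NP, there is no polynomial-time $\rho(k)$-approximation with $\rho(k)>1/k$ for all large $k$.
\end{theorem}

\begin{proof}
Take a choice system, and create one type for each variable. Type $i$ owns the rows $(i,0)$ and $(i,1)$. The follower's actions are $0$, $1$ and $\bot$. The leader gets $0$ from $\bot$ and $1$ otherwise. In row $(i,e)$, type $i$ gets $e$ from every action. A type $r\ne i$ gets $f_{ijr}(e)$ from action $j\in\{0,1\}$, and $a+2$ from $\bot$.

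An outcome $\langle x,j\rangle$ with $j\ne\bot$ is valid for $i$ exactly when $x$ is supported on the rows of $i$. If $x$ puts mass $z_i$ on $(i,1)$, this outcome gives $z_i$ to type $i$ and $f_{ijr}(z_i)$ to each other type $r$. So, by \eqref{eq:choice}, the IC policies that never use $\bot$ correspond exactly to the solutions. They have value $1$.

Suppose that an IC policy has value above $1/k$. Then two types avoid $\bot$, and each has utility at most $1$. Every row is foreign to at least one of them, so an outcome with action $\bot$ would give them a total of at least $a+2>2$. By IC there is no such outcome, and the system has a solution.
\end{proof}

With two actions we cannot reserve one for $\bot$. We use auxiliary types to enforce the same behavior.

\begin{theorem}\label{thm:ic2}
For every $\epsilon\in(0,1)$, \optic\ has no polynomial-time $1/(k-k^\epsilon)$-approximation unless P = NP, even with two follower actions and a uniform prior.
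\end{theorem}

\begin{proof}
Take a choice system with $p$ variables, and let $\delta$ be given by (F2) for the collection of all its inequalities. Choose $k$ polynomial in $p$ with $k^\epsilon\ge p+4$. Set
\[
K=k^2,\qquad A=a+1,\qquad\Lambda=3KA,\qquad H=48\Lambda^3/\delta .
\]
The types are the $p$ \emph{variables}, two \emph{guards} and $k-p-2$ \emph{targets}. The follower's actions are $0$ and $1$. Each row has an \emph{intended} action, and the other action is \emph{stray} in that row. Variable $i$ owns the rows $(i,j,e)$ for $j,e\in\{0,1\}$, with intended action $j$. Each guard owns one row with intended action $0$, and each target owns one row with intended action $1$. The payoffs are as follows.
\begin{itemize}
\item The leader gets $1$ from action $1$ in a target's row, and $0$ otherwise.
\item The intended action in row $(i,j,e)$ gives $e$ to variable $i$ and $f_{ijr}(e)$ to each other variable $r$. All other follower payoffs from intended actions are $0$.
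\item The stray action gives the owner of the row the same payoff as the intended action. A stray $1$ gives every other type $A$. A stray $0$ gives every other type $H$ if he is a target, and $\Lambda$ if he is not.
\end{itemize}

Given a solution, prescribe action $j_i$ for variable $i$, with mass $z_i$ on $(i,j_i,1)$ and the rest on $(i,j_i,0)$. Prescribe for every other type his own row and its intended action. This policy is valid and IC, and $kU=k-p-2$.

Conversely, suppose that an IC policy has $kU>1+1/k$. We derive a solution in three steps.

(i) Consider a type who plays $1$. Switching to $0$ would gain him at least $\Lambda-a\ge2KA$ in foreign rows with intended action $1$, and lose him at most $2A$ in any other row. So the former rows have mass at most $1/K$ in his outcome. In particular, only targets can give the leader more than $1/K$. Since $kU>1+k/K$, two targets $\theta,\theta'$ do so. Each of them has utility less than $A(1-1/K)$.

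(ii) Suppose that a guard played $1$. By (i), he would put mass at least $1-1/K$ on rows with intended action $0$, and $\theta$ would prefer his outcome. So both guards play $0$.

The \emph{stray mass} of an outcome is the mass of the rows in which its action is stray. An outcome with action $0$ and stray mass $\mu$ gives $\theta$ and $\theta'$ a total of at least $H\mu$. By IC, $\mu\le2A/H$. Each guard therefore has utility at most $2A\Lambda/H$. An outcome with action $1$ and stray mass $\mu$ gives the two guards a total of at least $A\mu$, so $\mu\le4\Lambda/H$. Thus every outcome of the policy has stray mass at most $4\Lambda/H$.

(iii) Let variable $i$ play $j_i$. Switching his action would gain him at least $1$ in foreign rows with intended action $j_i$. It would lose him at most $2\Lambda$ in rows where $j_i$ is stray, and change nothing in his own rows. So the former rows have mass at most $8\Lambda^2/H$. All but $12\Lambda^2/H$ of his mass is therefore on $(i,j_i,0)$ and $(i,j_i,1)$. Condition on these two rows, and let $z_i$ be the probability of the second.

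The payoffs of variables lie in $[-\Lambda,\Lambda]$, so conditioning changes their utilities by at most $24\Lambda^3/H$. Now IC gives $f_{ij_ir}(z_i)\le z_r+\delta$ for all $i\ne r$. By (F2) the system has a solution.

On a solvable system, an approximation as stated returns $kU\ge(k-k^\epsilon+2)/(k-k^\epsilon)>1+1/k$. It therefore decides solvability.
\end{proof}

\subsection{A Matching Approximation Algorithm without IC}\label{sec:alg}

We now show that Theorem~\ref{thm:eth}(i) is tight. The algorithm concentrates on a group of $g$ types. If it offers one of them at least his utility under an optimal policy, then no outcome of that policy can lure him away. These utilities have polynomially many bits each, so we cannot guess them all. The next lemma shows that $O(g)$ bits suffice to match or exceed a constant fraction of them.

\begin{lemma}\label{lem:list}
Let $h,M\ge1$. Let $D\subseteq\{0,\dots,M\}^h$ contain $0$ and be closed under decreasing coordinates. With $2^{O(h)}\poly(\log M)$ time and membership queries, one can list at most $64^h$ members of $D$ with the following property. For every $w\in D$, some listed $v$ has $v_i\ge w_i$ in at least $h/64$ coordinates.
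\end{lemma}

\begin{proof}
For each coordinate $i$, keep a weight $W_i(a)$ on every $a\in\{0,\dots,M\}$, initially $1$. Run $T=128\lceil\log(M+1)\rceil$ rounds. In round $t$, let $\mu_i$ be a weighted median, so that $\{a\le\mu_i\}$ and $\{a\ge\mu_i\}$ each carry at least half of the weight of coordinate $i$. Write $\mu_S$ for $\mu$ with the coordinates outside $S$ set to zero. There are two kinds of round.
\begin{itemize}
\item If $\mu_S\in D$ for some $S$ with $|S|\ge h/4$, choose one and put $v^t=\mu_S$. For each $i\in S$, halve $W_i(a)$ for all $a\le\mu_i$.
\item Otherwise put $v^t=0$. For each $i$, halve $W_i(a)$ for all $a\ge\mu_i$.
\end{itemize}
Each $W_i$ is a step function with at most $T+1$ steps, so the rounds take the stated time.

Fix $w\in D$. Let $J\ge Th/4$ be the total number of coordinate updates, and let $E$ be the number that halve a weight $W_i(w_i)$. An update multiplies the total weight of its coordinate by at most $3/4$. Taking the product over coordinates gives $2^{-E}\le(M+1)^h(3/4)^J$, so $E\ge0.41J-Th/128$.

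In a round of the second kind, the set $S=\{i:w_i\ge\mu_i\}$ has $\mu_S\in D$, so $|S|<h/4$. These rounds thus contribute at most $J/4$ to $E$. Rounds of the first kind contribute at least $0.16J-Th/128\ge Th/32$. Each of their contributions is a pair $(t,i)$ with $v^t_i\ge w_i$.

For each $i$, sort the $T$ values $v_i^t$, cut them into $64$ consecutive blocks of equal size, and replace each value by the minimum of its block. The vectors stay in $D$, and at most $64^h$ of them are distinct. For each $i$, only one block can contain both a value below $w_i$ and a value at least $w_i$. So at least $Th/32-Th/64$ of the pairs survive, and some $t$ occurs in at least $h/64$ of them.
\end{proof}

\begin{theorem}\label{thm:alg}
For every integer $1\le g\le k$, \opt\ has a deterministic $g/(1024k)$-approximation that runs in time $2^{O(g)}\poly(N)$. Consequently, for every constant $C$ and $k\ge2$, it has a polynomial-time $\min\{1,C\log k/k\}$-approximation.
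\end{theorem}

\begin{proof}
We may assume that $\OPT>0$ and that the follower's payoffs lie in $[0,1]$. The algorithm makes guesses with $2^{O(g)}\poly(N)$ combinations in total. It tries them all, discards those on which a step fails, and returns the best policy found. We analyze the correct guesses.

\paragraph{Preliminaries.}
Call an outcome \emph{available} for $\beta$ if it is valid for $\beta$. With at most $n$ linear programs we can find an available outcome that satisfies given weak linear inequalities, or learn that there is none.

Once all reports and follower actions are fixed, the best policy solves a linear program. So there is an optimal policy $\sigma^*$ in which the utility $v^*_\theta$ of each type has denominator at most $2^L$, for a known $L=\poly(N)$. Likewise $\OPT\ge2^{-\poly(N)}$.

Let $M=4^L+1$. For $a\in[M]$, let $\kappa(a)$ be the largest fraction with denominator at most $2^L$ that does not exceed $(a-1)4^{-L}$. This map is nondecreasing, and continued fractions compute it in polynomial time. Distinct such fractions differ by at least $4^{-L}$, so every $v^*_\theta$ is a value of $\kappa$.

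\paragraph{Tokens.}
Let $\lambda_\theta$ be the leader's utility from type $\theta$ under $\sigma^*$, rounded down to a power of two, or $0$ if that utility is $0$. Partition $\Theta$ into at most $2k/g$ groups of size at most $g$. Guess a group $G$ with
\[
W:=\sum\nolimits_{\theta\in G}\pi_\theta\lambda_\theta\ge\frac{g}{4k}\OPT .
\]
Guess the power of two $\tau$ with $2g\le W/\tau<4g$, and the integers $c_\theta=\lfloor\pi_\theta\lambda_\theta/\tau\rfloor$ for $\theta\in G$. Their sum $h$ satisfies $W/(2\tau)\le h<4g$, so there are $2^{O(g)}$ possibilities for them.

Give type $\theta$ exactly $c_\theta$ \emph{tokens}. If $c_\theta\ge1$, then $\lambda_\theta$ is known, since it is the only power of two in $[c_\theta\tau/\pi_\theta,\,2c_\theta\tau/\pi_\theta)$. The \emph{level} of a token is the value $\lambda_\theta$ of its type, and its \emph{report} is the report of its type under $\sigma^*$. Tokens with the same report have the same level.

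\paragraph{Labels.}
We guess $\omega:\Theta\to\mathbb Z_{\ge0}$ such that, whenever $\beta$ is the report of some token, $\omega(\beta)$ is the number of tokens with report $\beta$. There are at most $g$ such reports. \citet{NSS95} construct, in time $2^{O(g)}\poly(k)$, a family of $2^{O(g)}\log k$ maps $\Theta\to[g]$ such that every set of at most $g$ elements is mapped injectively by some member. It suffices to guess a member, and then $g$ nonnegative integers with sum $h$.

\paragraph{Stages.}
There is one stage for each level, in decreasing order. We maintain a set $\mathcal F$ of reports whose outcomes have been fixed, and a set of \emph{secured} types. Both start empty. Each secured type $\theta$ has a cutoff $z_\theta\ge v^*_\theta$. An outcome $o$ is \emph{safe} if $u_\theta(o)\le z_\theta$ for all types secured so far. Every outcome of $\sigma^*$ is safe, because $u_\theta(o)\le v_\theta^*$ for each of them.

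In the stage for level $\lambda$, guess the set $X$ of tokens of this level whose reports are not in $\mathcal F$. Skip the stage if $X$ is empty. Let $D$ be the set of $v\in\{0,\dots,M\}^X$ that have a \emph{witness}. A witness is a set $\mathcal R\subseteq\Theta\setminus\mathcal F$, with an available outcome $o^\beta$ for each $\beta\in\mathcal R$, such that:
\begin{itemize}
\item[(i)] $\sum_{\beta\in\mathcal R}\omega(\beta)\le|X|$;
\item[(ii)] each $o^\beta$ is safe and has $u^L(o^\beta)\ge\lambda$;
\item[(iii)] for each token $x\in X$ with $v_x>0$, some $o^\beta$ gives the type of $x$ at least $\kappa(v_x)$.
\end{itemize}
The set $D$ contains $0$ and is closed under decreasing coordinates. Membership can be decided, and a witness found, in time $2^{O(|X|)}\poly(N)$. For each report and each subset of $X$, use linear programs to test whether one outcome satisfying (ii) meets (iii) for that subset. Then scan the reports, recording for each subset of $X$ the least total label needed to cover it.

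For each token $x\in X$, of type $\theta$, let $w_x\ge1$ satisfy $\kappa(w_x)=v^*_\theta$. Then $w\in D$. A witness consists of the reports of the tokens in $X$, whose labels sum to $|X|$, with their outcomes in $\sigma^*$.

Apply Lemma~\ref{lem:list} to $D$. Guess a listed $v$ and a set $Y\subseteq X$ such that $|Y|\ge|X|/64$ and $v_x\ge w_x$ for all $x\in Y$. Find a witness for $v$, fix its outcomes, and add its reports to $\mathcal F$. Secure each type $\theta$ that has a token $x\in Y$, with $z_\theta=\kappa(v_x)\ge v_\theta^*$ for one such token. A stage uses $O(1)$ guessed bits per token of its level, so all the stages use $O(g)$ bits together.

After the last stage, give every report outside $\mathcal F$ a safe available outcome. One exists, namely its outcome in $\sigma^*$.

\paragraph{Utility guarantee.}
Let $\theta$ be secured. All outcomes fixed up to and including his stage give the leader at least $\lambda_\theta$, and one of them gives $\theta$ at least $z_\theta$. All later outcomes give him at most $z_\theta$. Since he breaks ties in the leader's favor, he contributes at least $\pi_\theta\lambda_\theta\ge c_\theta\tau$. Summing over the stages,
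\[
U\ge\tau\sum|Y|\ge\frac{\tau}{64}\sum|X|.
\]
A token that lies in no set $X$ has its report in $\mathcal F$. By the choice of $\omega$ and by (i), there are at most $\sum_{\beta\in\mathcal F}\omega(\beta)\le\sum|X|$ such tokens. Hence $\sum|X|\ge h/2$, and
\[
U\ge\frac{\tau h}{128}\ge\frac{W}{256}\ge\frac{g}{1024k}\OPT .
\]

For the second claim take $g=\lceil1024C\log k\rceil$. If this exceeds $k$, then $k$ is bounded by a constant, and the exact algorithm of \citet[Theorem~5]{Gan19} runs in polynomial time.
\end{proof}

Taking $g=k$ gives a constant-factor approximation in time $2^{O(k)}\poly(N)$. The theorem also explains why Theorem~\ref{thm:eth} assumes more than P $\ne$ NP. If a ratio $\log^ck/k$ were NP-hard to achieve, then NP would have quasi-polynomial algorithms.

\section{Generalization to Mixed Policies}\label{sec:mixed}

With IC, the optimal mixed policy can be computed in polynomial time \citep[Theorem~10]{Gan19}. Without IC, mixing does not change the threshold.

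\begin{theorem}\label{thm:mixed}
Theorems~\ref{thm:np}, \ref{thm:eth} and~\ref{thm:alg} hold with \optx\ in place of \opt.
\end{theorem}

\begin{proof}
The lower bound in Lemma~\ref{lem:game} is attained by a pure policy, and its upper bounds hold for all mixed policies. So both reductions apply unchanged.

In the algorithm, let the available outcomes for $\beta$ be all the distributions that satisfy \eqref{eq:valid}. They form a polytope on which every utility is linear. One linear program finds an available outcome subject to given inequalities, and the best policy for fixed reports again solves a linear program. The proof of Theorem~\ref{thm:alg} uses nothing else about outcomes. For bounded $k$, use \citet[Theorem~9]{Gan19}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under IC, no efficient algorithm improves on the guarantee obtained by optimizing for a single type, unless P = NP. Without IC one can gain a factor of order $\log k$, and under randomized ETH no more.

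Three questions remain. First, under deterministic ETH our lower bound without IC is tight only up to a polylogarithmic factor. An explicit $Q\times Q$ matrix with no constant square submatrix of order $O(\log Q)$ would remove this loss, but constructing one is a long-standing problem in Ramsey theory. Second, with IC and two follower actions we have shown that the threshold is $(1+o(1))/k$, but have not determined the lower-order term. Third, our algorithm orders outcomes by their value to the leader, so it needs her payoffs to be independent of the follower's type. We do not know the threshold without IC when they are not.

\end{document}
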